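\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\CM}{C_{\mathrm{Markov}}^{(m)}}
\newcommand{\ed}{\operatorname{ed}}

\title{On the Rate of Markov Approximation\\ for Channels with Deletions and States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Tan proved that, for a deletion channel followed by an indecomposable finite-state channel, the $m^{\mathrm{th}}$-order Markov capacity converges to the capacity. We prove that the gap is $O(1/m)$ for every such channel. The constant depends only on the alphabet sizes, the mixing time of the state, and a lower bound on the capacity, and among bounds with this uniformity the order $1/m$ is optimal. We also prove that, for every deletion probability in $(0,1)$, no Markov or finite-state hidden-Markov input achieves the capacity of the deletion channel.
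\end{abstract}

\section{Introduction}
A deletion channel drops input symbols without telling the receiver where. Dobrushin~\cite{dobrushin} proved its coding theorem, but no formula for its capacity is known. Markov inputs are a basic tool for channels of this kind. They can be optimized numerically over finite-state channels (FSCs)~\cite{vontobel}, finite-state inputs underlie several of the recent numerical lower bounds for the deletion channel~\cite{papailiopoulos}, and the polar codes of Tal, Pfister, Fazeli, and Vardy~\cite{tal} are built on hidden-Markov inputs. It is therefore natural to ask how much rate is lost by restricting the input to be Markov of order $m$.

Let $C$ be the capacity and $\CM$ the best rate of such an input. Chen and Siegel~\cite{chensiegel} proved that $\CM\to C$ for finite-state intersymbol interference channels. Li and Tan~\cite{litan} proved it for a deletion channel followed by an indecomposable FSC, which is the model studied here. Later, Morozov and Duman~\cite{morozov} proved a coding theorem for Markov synchronization errors, and Con and Ribeiro~\cite{con} proved that $\CM\to C$ for a class of input-correlated synchronization errors. These theorems give no rate of convergence, and we know of no published rate for the present model. Standard tools lead to the order $(\log m)/m$: one sends independent blocks of length proportional to $m$ and pays a logarithm twice per block. The first payment locates the block boundary in the output, as in the bounds of Fertonani and Duman~\cite{fertonani}. The second is for a marker that makes the input Markov.

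We remove both logarithms and show that $C-\CM=O(1/m)$. We then show that no bound of smaller order holds with the same uniformity. The upper bound has three ingredients. First, a capacity-achieving input is synchronized with its output: given both sequences, the output position that corresponds to a given input position has bounded entropy. Second, as a consequence, most words of such an input satisfy the Kuhn--Tucker condition up to a constant, and they can be concatenated at a constant cost per word. Third, markers need not be inserted, because they can be selected among the patterns that the input produces anyway.

We also ask whether the gap can vanish. Han, Marcus, and Wu~\cite{hanmarcuswu} record the belief that, outside special cases, $\CM\ne C$ for all $m$ when the channel has memory. They note that little has been proved, and they study the question for certain deterministic channels. For the binary deletion channel, the expansion of Kanoria and Montanari~\cite{kanoria} shows that first-order Markov inputs are suboptimal at small deletion probability. We prove suboptimality for every order and every deletion probability in $(0,1)$, and for hidden-Markov inputs as well.

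Several of our devices are borrowed. The variational bound behind Proposition~\ref{concat} is the one used in the Blahut--Arimoto algorithm~\cite{blahut}. Delimiting words by a reserved pattern goes back to Gilbert~\cite{gilbert}, choosing cut points by hashing a window is the idea of content-defined chunking~\cite{lbfs}, and our count of new windows is a Lempel--Ziv argument~\cite{lz}. For uniform i.i.d.\ inputs, alignment through the deletion channel has been studied by other methods in~\cite{pereszhai,jeong}.

Section~\ref{model} describes the model and Section~\ref{main} states the results. Section~\ref{prelim} collects the auxiliary statements, whose proofs are in the appendices. Section~\ref{proofs} proves the main results.

\section{Problem Setting}\label{model}
Let $\cX$, $\cS$, and $\cZ$ be finite input, state, and output alphabets. Logarithms have base two. The length of a word $x$ is $|x|$, and $y\preceq z$ means that $y$ is a prefix of $z$, possibly empty or equal to $z$.

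The deletion channel $W_1$ removes each input letter independently with probability $d\in[0,1)$. The surviving letters enter an FSC $W_2$. On reading $x$ in state $s$, it emits $z$ and moves to $s'$ with probability $W_2(z,s'|x,s)$. We call the concatenation $W$. We assume that $W_2$ is indecomposable~\cite{gallager}. Equivalently, it has a \emph{mixing time}: an integer $\tau\ge1$ such that, for every input of length $\tau$ to $W_2$ and every two initial states, the two laws of the final state are within total variation distance $1/2$.

Let $Z_s(x)$ be the output of $W$ on input $x$ from the initial state $s$. We fix a state $s_0$ and write $Z(x)=Z_{s_0}(x)$. When a word is sent, the part of the output produced by one of its subwords is the \emph{trace} of that subword. We write $N_i$ for the number of survivors among the first $i$ input letters.

For a random word $X$ of fixed length, put $J(X)=I(X;Z(X))$. If $\{X_i\}$ is a stationary process with law $\mu$, put
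$$
\mu(x)=\Pr(X_1^{|x|}=x),\qquad I(\mu)=\lim_{n\to\infty}\frac1nJ(X_1^n).
$$
Let $C$ be the operational capacity of $W$, and let $\CM$ be the supremum of $I(\mu)$ over stationary Markov laws of order $m$. Our starting point is the following theorem.

\begin{thm}[Li and Tan~\cite{litan}]\label{known}
The limit $I(\mu)$ exists and does not depend on $s_0$. Moreover,
$$
C=\lim_{n\to\infty}\frac1n\max_{X_1^n}J(X_1^n)=\sup_{\mu\ \mathrm{stationary}}I(\mu)=\lim_{m\to\infty}\CM .
$$
\end{thm}

\section{Main Results}\label{main}
If $C=0$, then $\CM=C$ for all $m$. In every other case we have the following rate.

\begin{thm}\label{upper}
Suppose that $C\ge\gamma>0$. There is a constant $K$, depending only on $|\cX|$, $|\cS|$, $|\cZ|$, $\tau$, and $\gamma$, such that
$$
C-\CM\le\frac Km\qquad\text{for all }m\ge1 .
$$
A rate of at least $C-K/m$ is attained by an irreducible and aperiodic Markov input of order $m$.
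\end{thm}

The order $1/m$ in this statement cannot be improved.

\begin{thm}\label{lower}
For every $m\ge1$ there are a number $d_m>0$ and an FSC with $|\cX|=4$, $|\cS|=2$, $|\cZ|=16$, and $\tau=1$ such that, for all $d\in[0,d_m]$,
$$
C\ge\frac12\qquad\text{and}\qquad C-\CM\ge\frac{2^{-41}}m .
$$
\end{thm}

Thus the largest gap among the channels with these alphabet sizes, $\tau=1$, and $C\ge1/2$ is $\Theta(1/m)$.

\begin{definition}
An input is \emph{hidden Markov} if $X_i=f(H_i)$ for a stationary finite-state Markov chain $\{H_i\}$. The FSC $W_2$ has \emph{state-independent support} if there is a $k\ge1$ such that, for every input $x_1^k$ to $W_2$, the set of pairs (output word, final state) of positive probability is the same for all initial states.
\end{definition}

Every memoryless channel has state-independent support. So does every FSC with positive transition probabilities, and every finite-memory intersymbol interference channel in which all output letters are always possible.

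\begin{thm}\label{strict}
Suppose that $0<d<1$, that $C>0$, and that $W_2$ has state-independent support. Then $I(\mu)<C$ for every hidden-Markov law $\mu$, and $\CM<C$ for every $m$.
\end{thm}

The binary deletion channel has positive capacity for all $d<1$~\cite{md}. On this channel, the polar codes of~\cite{tal} achieve every rate below $I(\mu)$ whenever $\mu$ is a regular hidden-Markov law, and in particular whenever $\mu$ is an irreducible and aperiodic Markov law. Theorems~\ref{upper} and~\ref{strict} therefore give the following.

\begin{corollary}
For the binary deletion channel with $0<d<1$, there is a constant $K(d)$ such that
$$
0<C-\CM\le\frac{K(d)}m\qquad\text{for all }m\ge1 .
$$
The polar scheme of~\cite{tal} achieves the rate $C-\eps$ with a Markov input of order $O(1/\eps)$.
\end{corollary}

\begin{remark}
The channel in Theorem~\ref{lower} depends on $m$, and its deletion probability is small. We do not determine the exact order of the gap for one fixed channel. For the binary deletion channel it may be much smaller than $1/m$.
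\end{remark}

\section{Preliminaries}\label{prelim}
We assume from now on that $C\ge\gamma>0$. Unless stated otherwise, $K$ denotes a constant that depends only on $|\cX|,|\cS|,|\cZ|,\tau,\gamma$ and may change from one occurrence to the next. Since $C\le(1-d)\log|\cZ|$, we have $1/(1-d)\le K$. The first two lemmas are standard consequences of indecomposability, in the form that we need.

\begin{lemma}\label{coupling}
For every finite or infinite input $x$ and all states $s,s'$, the outputs $Z_s(x)$ and $Z_{s'}(x)$ can be coupled so that they have the same length and agree after a random position $\sigma$ with $\EE\sigma\le2\tau$.
\end{lemma}

For fixed words $x$ and $x'$, put
$$
a(x)=H(Z(x)),\qquad A(x,x')=H\big(N_{|x|}\,\big|\,Z(xx')\big).
$$
Thus $A(x,x')$ is the uncertainty about where the trace of $x$ ends, when both the input and the output are known.

\begin{lemma}\label{split}
The following statements hold.
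\begin{itemize}
\item[(i)] $|H(Z_s(x))-a(x)|\le K$ and $|a(xx')+A(x,x')-a(x)-a(x')|\le K$.
\item[(ii)] For possibly dependent random words $U,V$ of fixed lengths,
$$
\max\{J(U),J(V)\}-\log(|U|+1)-K\le J(UV)\le J(U)+J(V)+K .
$$
\item[(iii)] Every $X_1^n$ satisfies $J(X_1^n)\le nC+\log(n+1)+K$. If $\{X_i\}$ has a stationary law $\mu$, then $J(X_1^n)\ge nI(\mu)-K$.
\item[(iv)] Some stationary law $\mu$ has $I(\mu)=C$, and the supremum defining $\CM$ is attained.
\end{itemize}
\end{lemma}
\begin{proof}
Both lemmas are proved in Appendix~\ref{appsplit}.
\end{proof}

Let $\ed$ be the edit distance, with insertions, deletions, and substitutions allowed. For $u,v\in\cX^p$, let $\rho(u,v)$ be the minimum of $\EE\ed(Z(u),Z(v))$ over all couplings. This is a pseudometric. By Kantorovich--Rubinstein duality,
\begin{equation}\label{KR}
\rho(u,v)=\max_f\,\big[\EE f(Z(u))-\EE f(Z(v))\big],
\end{equation}
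where $f$ ranges over the functions that are $1$-Lipschitz for $\ed$.

\begin{lemma}\label{edit}
Let $u,v\in\cX^p$ and $s\in\cS$.
\begin{itemize}
\item[(i)] If $f$ is $1$-Lipschitz, then $\Pr\big(|f(Z_s(u))-\EE f(Z(u))|>p^{2/3}\big)\le K/p^2$.
\item[(ii)] If a random word $U\in\cX^p$ always satisfies $\rho(U,v)\le\delta$, then $J(U)\le K(1+\delta)\log(p+1)$.
\end{itemize}
\end{lemma}
\begin{proof}
See Appendix~\ref{appedit}.
\end{proof}

For the rest of this section, $\{X_i\}$ has a stationary law $\mu$ with $I(\mu)=C$. We call a random word $U$ \emph{$\Lambda$-dominated} if $\Pr(U=u)\le\Lambda\mu(u)$ for all $u$. The next statement is the synchronization property.

\begin{pr}\label{sync}
Let $U,V$ be possibly dependent random words of fixed lengths. Suppose that one of them is $\Lambda$-dominated and has length at least $|U|/4$. Then $\EE A(U,V)\le K\Lambda$.
\end{pr}
\begin{proof}
See Appendix~\ref{appsync}.
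\end{proof}

Let $Q_s$ be the law of the infinite output $Z_s(X_1^\infty)$. For a law $Q$ on infinite output sequences, $Q(z)$ denotes the probability of the prefix $z$. We call $Q$ a \emph{reference law} if it has the following two properties.
\begin{itemize}
\item[(Q1)] $Q(z)\ge Q_s(z)/(2|\cS|)$ for all $s$ and $z$.
\item[(Q2)] If $z$ and $z'$ have the same length, agree after position $i$, and have positive probability under $Q$, then $|\log Q(z)-\log Q(z')|\le K(i+1)$.
\end{itemize}

\begin{lemma}\label{reference}
A reference law exists.
\end{lemma}
\begin{proof}
See Appendix~\ref{appconcat}.
\end{proof}

Fix a reference law $Q$. For words $x$ with $\mu(x)>0$, put
$$
\chi(x)=-\EE\log Q(Z(x)),\qquad \varphi(x)=\chi(x)-a(x)-C|x| .
$$
By Lemma~\ref{coupling} and (Q2),
\begin{equation}\label{chistate}
\big|-\EE\log Q(Z_s(x))-\chi(x)\big|\le K\qquad\text{for every state }s .
\end{equation}
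The function $\varphi$ is the analogue of $D(W(\cdot|x)\|Q)-C$ for a memoryless channel, which vanishes on the support of an optimal input by the Kuhn--Tucker conditions~\cite{gallager}. The next two propositions say that $\varphi$ controls the rate of a concatenation of words, and that it is bounded on average.

\begin{pr}\label{concat}
Let $B$ be a $\Lambda$-dominated random word with values in a finite prefix-free set of nonempty words. Let $\nu$ be the law of the stationary version of a concatenation of independent copies of $B$. Then
$$
(I(\nu)-C)\,\EE|B|\ge\EE\varphi(B)-2\log\Lambda-K .
$$
\end{pr}
\begin{proof}
See Appendix~\ref{appconcat}.
\end{proof}

\begin{pr}\label{KT}
For every $n\ge1$, we have $\displaystyle\frac1n\sum_{t=n+1}^{2n}\EE|\varphi(X_1^t)|\le K$.
\end{pr}
\begin{proof}
See Appendix~\ref{appKT}.
\end{proof}

In contrast with Proposition~\ref{sync}, periodic inputs are not synchronized with their outputs.

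\begin{lemma}\label{periodic}
If $0<d<1$ and $w$ is a nonempty word, then $A(w^k,w^k)\to\infty$ as $k\to\infty$, where $w^k$ is the concatenation of $k$ copies of $w$.
\end{lemma}
\begin{proof}
See Appendix~\ref{appperiodic}.
\end{proof}

\section{Proofs of the Main Results}\label{proofs}

\subsection{Proof of Theorem~\ref{upper}}
\begin{proof}
Take $\mu$ from Lemma~\ref{split}(iv), and put $n=\lfloor m/3\rfloor$ and $\ell=\lceil\sqrt n\,\rceil$. Since $C\le\log|\cX|$, we may assume that $n$ exceeds any given constant $K$. A \emph{window} of a word is a block of $\ell$ consecutive letters. A word is \emph{fresh} if its last window occurs nowhere else in it.

{\bf Many words are fresh.} Let $F$ be the number of $t\in(n,2n]$ for which $X_1^t$ is fresh. We describe $X_{n+1}^{2n}$ by starting at $t=2n$ and repeating the following step while $t>n$. If $X_1^t$ is fresh, record the letter $X_t$ and decrease $t$ by one. Otherwise, record the pair $(t,t')$, where $t'<t$ is the end of an earlier occurrence of the last window of $X_1^t$, and decrease $t$ by $\ell$.

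At most $\ell$ pairs and at most $F$ letters are recorded, and the pairs determine the positions of the recorded letters. Given $X_1^n$, the record determines $X_{n+1}^{2n}$ from left to right. The entropy rate of $\mu$ is at least $I(\mu)\ge\gamma$, so
$$
\gamma n\le H(X_{n+1}^{2n}|X_1^n)\le2\ell\log(2n+1)+\EE F\cdot\log|\cX| .
$$
Hence $\EE F\ge2\beta n$, where $\beta=\gamma/(4\log|\cX|)$. By Proposition~\ref{KT} and Markov's inequality, for a suitable $K$ the words $b$ with $n<|b|\le2n$ and $\varphi(b)<-K$ have total mass $\sum_b\mu(b)\le\beta n$. Let $\mathcal G$ be the set of fresh words $b$ with $n<|b|\le2n$, $\mu(b)>0$, and $\varphi(b)\ge-K$. Then $\sum_{b\in\mathcal G}\mu(b)\ge\beta n$.

{\bf Choice of the markers.} Form a set $\cM\subseteq\cX^\ell$ by including each word independently with probability $1/n$. Call a word \emph{marked} if its last window lies in $\cM$ and none of its other windows does. A fresh word of length at most $2n$ is marked with probability at least $\frac1n(1-\frac1n)^{2n}\ge\frac1{16n}$. We can therefore fix $\cM$ so that the set $\mathcal D$ of marked words in $\mathcal G$ satisfies
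$$
\theta:=\sum_{b\in\mathcal D}\mu(b)\ge\beta/16 .
$$
No marked word is a proper prefix of another marked word.

Let $b'$ be obtained by removing the first letter from some word of $\mathcal D$. It is marked, and $\mu(b')>0$; its only purpose is aperiodicity. Choose $\eps\in(0,1)$ with $\eps\le\mu(b')$ and $\eps|\varphi(b')|\le1$. Let $B$ equal $b'$ with probability $\eps$, and otherwise let it have the law $\mu(b)/\theta$ on $\mathcal D$. Then $B$ is $(1+1/\theta)$-dominated, $\EE\varphi(B)\ge-K$, and $|B|\ge n$. By Proposition~\ref{concat}, the stationary concatenation $\nu$ of independent copies of $B$ satisfies
$$
I(\nu)\ge C-K/n .
$$

{\bf The law $\nu$ is Markov.} In a concatenation of marked blocks of length at least $n\ge2\ell$, a position $t$ ends a block if and only if
\begin{quote}
the window ending at $t$ lies in $\cM$, and none of the windows ending at $t-\ell+1,\dots,t-1$ does.
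\end{quote}
Indeed, the condition holds at the end of a block, because all these windows lie inside that block. Any other window in $\cM$ straddles two blocks. It then ends fewer than $\ell$ positions after the end of a block, and the condition fails.

Blocks have length at most $2n$. Hence the last $2n+2\ell\le m$ letters determine the most recent end of a block, and so they determine the part $x$ of the current block that has been emitted. Given the whole past, the next letter is $c$ with probability $\Pr(xc\preceq B\mid x\preceq B)$. So $\nu$ is Markov of order $m$. Finally, $|B|$ takes two consecutive values with positive probability. Hence $\nu$ is mixing, and the chain on its $m$-tuples of positive probability is irreducible and aperiodic.
\end{proof}

\subsection{Proof of Theorem~\ref{lower}}
The channel below rewards a sender who resets it at regular intervals much longer than $m$. A Markov input of order $m$ can keep time over such intervals only by storing a clock in its data bits, and this costs rate.

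\begin{proof}
Put $M=2^{25}m$. An input letter is a pair of bits $(u,c)$, and we call $c=1$ a \emph{reset}. The state $S$ is a bit. At each use the channel draws independent bits $E,F,P,\zeta$, where $\Pr(E=1)=1/M$ and the other three are fair. It outputs $(Y,E,F,P)$ and moves to the state $S'$, where
$$
(Y,S')=\begin{cases}
(u,\ S\oplus P)&\text{if }c=0,\ E=0,\\
(u\oplus S,\ \zeta)&\text{if }c=0,\ E=1,\\
(u\oplus F\zeta,\ P)&\text{if }c=1.
\end{cases}
$$
The new state is uniform whatever the input and the old state, so $\tau=1$. We first take $d=0$.

{\bf The information rate.} Let the input have a stationary law $\mu$. We start from a uniform state independent of the input. This does not change $I(\mu)$, and it makes the input and output jointly stationary. Let $\lambda_k$ be the probability that there is a reset at a given time and that the next one comes $k$ steps later. Then $\sum_kk\lambda_k\le1$, and $\lambda=\sum_k\lambda_k$ is the probability of a reset.

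Given the input and the past outputs, the state is known if there has been a reset and all later uses had $E=0$. Otherwise it is uniform. The limiting probability that $c=0$ and the state is known is $\sum_k\lambda_k\sum_{i=1}^{k-1}(1-1/M)^{i-1}$. Hence the conditional entropy rate of the output given the input is
$$
H(E,F,P)+\frac\lambda2+\frac{1-\lambda}M-\sum_k\lambda_k\big(1-(1-1/M)^{k-1}\big).
$$
Writing $\bar H(Y)$ for the entropy rate of $\{Y_i\}$, we obtain
$$
I(\mu)\le\bar H(Y)-\frac1M+\sum_k\lambda_kg(k),\qquad g(k)=\frac12+\frac1M-\Big(1-\frac1M\Big)^{k-1}.
$$
If the bits $u_i$ are fair, i.i.d., and independent of the resets, then equality holds and $\bar H(Y)=1$. Periodic resets with a uniform phase therefore show that $C\ge1-1/M+g^*$, where
$$
g^*=\sup_k\frac{g(k)}k\ge\frac{g(2M)}{2M}\ge\frac1{8M}.
$$
Consequently $\delta=C-I(\mu)$ satisfies
\begin{equation}\label{gap}
\delta\ge\big(1-\bar H(Y)\big)+\Big(g^*-\sum_k\lambda_kg(k)\Big),
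\end{equation}
and both brackets are nonnegative.

{\bf Nearly optimal inputs space their resets.} Suppose that $\delta\le2^{-15}/M$. Put $\lambda_-=\sum_{k\le M/4}\lambda_k$ and $\lambda_+=\lambda-\lambda_-\le4/M$. We have $g(k)\le1$ for all $k$, and $g(k)\le k/M-1/2\le-1/4$ for $k\le M/4$. So~\eqref{gap} gives
$$
\lambda_-\le4\delta,\qquad\lambda_+\ge g^*-\delta\ge\frac1{16M},\qquad\lambda\le\frac5M .
$$
Put $L=M/16$, and consider four consecutive time intervals of lengths $L,m,m,L$. Let $G_1$ and $G_2$ be the events that the first and the last interval, respectively, contain a reset. The total length is less than $M/4$. Considering the last reset in an interval of length $L$, we get
\begin{equation}\label{spacing}
\Pr(G_1)=\Pr(G_2)\ge L\lambda_+\ge2^{-8},\qquad\Pr(G_1\cap G_2)\le L\lambda_-\le2^{-17}.
\end{equation}

{\bf A Markov input cannot do so.} Let $V_1$ and $V_2$ be the input words on the two middle intervals. Except with probability $2m(\lambda+1/M)\le12m/M$, every input letter there equals $(Y_i,0)$. By~\eqref{gap}, these $2m$ bits $Y_i$ have joint entropy at least $2m(1-\delta)$. By Pinsker's inequality, the law of $(V_1,V_2)$ is therefore within total variation distance
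$$
\theta=12m/M+\sqrt{m\delta}\le2^{-19}
$$
of a product law, namely that of fair i.i.d.\ bits $u_i$ with no resets. If $\mu$ is Markov of order $m$, it follows that
$$
\Pr(G_1\cap G_2)=\EE\big[\Pr(G_1|V_1)\Pr(G_2|V_2)\big]\ge(2^{-8}-\theta)^2-\theta>2^{-17},
$$
contrary to~\eqref{spacing}. Hence $C-\CM\ge2^{-15}/M=2^{-40}/m$ when $d=0$.

{\bf Positive deletion probability.} Run the FSC both on the whole input and on the surviving letters. At a surviving letter, use the same randomness if the two states agree. Otherwise, couple the two steps so that the new states agree, which is possible because both are uniform. Each output is then determined by the other, the deletion pattern, and at most two output letters per deletion. So every rate $I(\mu)$ differs from its value at $d=0$ by at most $h(d)+8d$, where $h$ is the binary entropy function. It suffices to choose $d_m\in(0,1/2)$ with $h(d_m)+8d_m\le2^{-42}/m$.
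\end{proof}

\subsection{Proof of Theorem~\ref{strict}}
\begin{proof}
By Lemma~\ref{split}(iv), the second assertion follows from the first. Suppose that $X_i=f(H_i)$ has law $\mu$ and that $I(\mu)=C$. A stationary finite chain is a finite mixture of irreducible ones, and revealing the component changes $J(X_1^n)$ by a bounded amount. So some component also has rate $C$, and we may assume that $\{H_i\}$ is irreducible, with transition matrix $P$ and stationary law $\pi$. In this proof $K$ may depend on the channel and on $\{H_i\}$, but not on the words under consideration.

{\bf An almost multiplicative reference law.} Along the surviving positions, the hidden chain has the transition matrix $(1-d)\sum_{j\ge1}d^{j-1}P^j$, all of whose entries are positive. Let $\omega$ be the pair formed by the hidden state at the latest surviving position (initially $H_0$) and the state of $W_2$. Let $R_\omega(z)$ be the probability, given $\omega$, that the output continues with $z$.

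By the hypothesis on $W_2$, the joint law of the next $k$ output letters and the resulting pair has the same finite support for all $\omega$. Hence $R_\omega(z)\le KR_{\omega'}(z)$ for all $\omega,\omega',z$. Take $Q=|\cS|^{-1}\sum_sQ_s$. Both $Q(z')$ and $Q(zz')/Q(z)$ are averages of the numbers $R_\omega(z')$, so
\begin{equation}\label{mult}
K^{-1}Q(z)Q(z')\le Q(zz')\le KQ(z)Q(z').
\end{equation}
In particular, $-\log Q(z)\le K|z|$ whenever $Q(z)>0$. Splitting at position $i$ now gives (Q2), and (Q1) is clear. We use this reference law to define $\varphi$. By~\eqref{mult}, \eqref{chistate}, and Lemma~\ref{split}(i),
\begin{equation}\label{additive}
|\varphi(xx')-\varphi(x)-\varphi(x')-A(x,x')|\le K\qquad\text{whenever }\mu(xx')>0 .
\end{equation}

{\bf The function $\varphi$ is bounded.} Fix a word $b$ with $\mu(b)>0$, and let $n\ge|b|$. Choose the lengths of two words $U$ and $V$ independently and uniformly in $(n,2n]$. Given the lengths, draw $UbV$ from $\mu$ conditioned on $b$ occupying the middle positions. The Markov property of $\{H_i\}$ shows that, given the lengths, both $U$ and $V$ are $\Lambda$-dominated with $\Lambda=1/\min_h\pi(h)$. Proposition~\ref{KT} bounds $\EE|\varphi(U)|$ and $\EE|\varphi(V)|$, and Proposition~\ref{sync} bounds $\EE A(U,b)$ and $\EE A(Ub,V)$. Two applications of~\eqref{additive} then give
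\begin{equation}\label{context}
\EE|\varphi(UbV)-\varphi(b)|\le K .
\end{equation}

For a word $x$ with $|x|>2n+|b|$, let $k_b(x)$ be the number of $t\in(n,2n]$ with $x_{t+1}^{t+|b|}=b$. Then
$$
\Pr(UbV=x)\le\frac{\mu(x)}n\cdot\frac{k_b(x)}{n\mu(b)} .
$$
By the ergodic theorem, the $L^1(\mu)$ distance $\eps_n$ between the last factor and $1$ tends to zero as $n\to\infty$. Proposition~\ref{KT}, applied with $2n$ and $4n$, shows that for every $y>0$,
$$
\Pr\big(|\varphi(UbV)|>y\big)\le\frac1n\sum_{t=2n+1}^{5n}\Big[\Pr\big(|\varphi(X_1^t)|>y\big)+\eps_n\Big]\le\frac Ky+3\eps_n .
$$
Choose $y$ large, independently of $b$, and then choose $n$ large. In view of~\eqref{context}, with positive probability both $|\varphi(UbV)|\le y$ and $|\varphi(UbV)-\varphi(b)|\le y$. Hence $|\varphi(b)|\le2y$ for every $b$ with $\mu(b)>0$.

{\bf Conclusion.} Let $w$ be the input word read along a cycle of the hidden chain. Then $\mu(w^k)>0$ for all $k$. By~\eqref{additive} and the boundedness of $\varphi$, the sequence $A(w^k,w^k)$ is bounded. This contradicts Lemma~\ref{periodic}.
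\end{proof}

\section*{Appendices}
\appendix

\section{Proofs of Lemmas~\ref{coupling} and~\ref{split}}\label{appsplit}
\begin{proof}[Proof of Lemma~\ref{coupling}]
Use the same deletions in both runs, and divide the surviving letters into groups of $\tau$. While the states differ, couple the states at the end of the next group maximally, and draw the outputs of that group from their conditional laws. Once the states agree, let the runs coincide. Let $\sigma$ be the meeting time, or the output length if there is no meeting. Then $\Pr(\sigma>k\tau)\le2^{-k}$, so $\EE\sigma\le2\tau$.
\end{proof}

If $Y$ and $Y'$ are coupled in this way, possibly with a random input and random initial states, then each is determined by the other, by $\sigma$, and by $\sigma$ letters. Hence
\begin{equation}\label{close}
H(Y|Y'),\ H(Y'|Y)\le H(\sigma)+\EE\sigma\cdot\log|\cZ|\le K .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{split}]
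(i) The first bound follows from~\eqref{close}. Let $Y,Y'$ be the traces of $x,x'$, and let $S$ be the state between them. Then
$$
a(xx')+A(x,x')=H(Y,Y')=a(x)+H(Y'|Y).
$$
Since $H(Y'|S)\le H(Y'|Y)\le H(Y'|S)+\log|\cS|$, the second bound follows from the first.

(ii) Let $Y,Y'$ be the traces of $U,V$. Given the input and the transmission of $U$, couple $Y'$ with an output $Y''$ of $V$ from the state $s_0$. By~\eqref{close}, $I(UV;Y,Y')$ and $I(UV;Y,Y'')$ differ by at most $K$. The former lies between $J(UV)$ and $J(UV)+\log(|U|+1)$. The latter lies between $\max\{J(U),J(V)\}$ and $J(U)+J(V)$, because $Y$ and $Y''$ are conditionally independent outputs of $U$ and $V$.

(iii) Send $k$ independent copies of $X_1^n$, and couple each trace in turn with an output from $s_0$. The $k$ input--output pairs so obtained are independent. As in (ii), the value of $J$ for the concatenation is at least $k[J(X_1^n)-\log(n+1)-K]$. Letting $k\to\infty$ and using Theorem~\ref{known} gives the first bound. For a stationary input, (ii) shows that $J(X_1^n)+K$ is subadditive. Hence
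\begin{equation}\label{inf}
I(\mu)=\inf_n\frac{J(X_1^n)+K}n,
\end{equation}
which gives the second bound.

(iv) By~\eqref{inf}, $I(\mu)$ is upper semicontinuous in the weak topology. The stationary laws form a compact set. Those that are Markov of order $m$ form a closed subset, defined by the equations $\mu(uvw)\mu(v)=\mu(uv)\mu(vw)$ with $|v|=m$. So both suprema are attained, and the first equals $C$ by Theorem~\ref{known}.
\end{proof}

\section{Proof of Lemma~\ref{edit}}\label{appedit}
\begin{proof}
(i) Reveal, for one input letter at a time, its trace and the new state. By Lemma~\ref{coupling}, after any two outcomes of one step the complete outputs can be coupled at expected edit distance at most $1+2\tau$. So the Doob martingale of $f(Z_s(u))$ has $p$ increments, each bounded by $1+2\tau$. Also $|\EE f(Z_s(u))-\EE f(Z(u))|\le2\tau$. The Azuma--Hoeffding inequality bounds the probability in question by $K\exp(-p^{1/3}/K)$, which is at most $K/p^2$.

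(ii) For each value of $U$, couple $Z(U)$ optimally with a word $Y$ distributed as $Z(v)$. Then $Y$ is independent of $U$, so $J(U)\le H(Z(U)|Y)$. Given $Y$, we can describe $Z(U)$ by the number of edits, which is at most $p$, and then by the edits themselves, each of which is one of at most $Kp$ possibilities. Hence $H(Z(U)|Y)\le\log(p+1)+\delta\log(Kp)$.
\end{proof}

\section{Proof of Proposition~\ref{sync}}\label{appsync}
The idea is that two distant alignments force the input to look periodic through the channel, and that such an input carries too little information.

\begin{proof}
Put $r=\lceil8\log|\cX|/\gamma\rceil$. Call a word $u_1\cdots u_r$, made of $r$ blocks of length $p$, \emph{$p$-repetitive} if
$$
\rho(u_i,u_{i+1})\le(4r+4)p^{2/3}\qquad\text{for }1\le i<r .
$$

{\bf Step 1: repetitive words are rare.} We claim that, for every integer $q\ge1$,
\begin{equation}\label{rare}
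\Pr\big(X_1^{2rq}\text{ has a $p$-repetitive prefix for some }p\in[q,2q]\big)\le\frac{K\log(2q)}q,
\end{equation}
and that the same holds for suffixes. We may assume that $q$ exceeds any given constant $K$. We use the elementary inequality
\begin{equation}\label{mixture}
J(X)\le H(\Pi)+\sum_p\Pr(\Pi=p)\,J(X|\Pi=p),
\end{equation}
which holds whenever $(X,\Pi)$ is independent of the channel noise. Here $J(X|\Pi=p)$ is computed under the conditional law of $X$.

Let $\Pi$ be the least $p$ as in~\eqref{rare}, with $\Pi=0$ if there is none. Put $L=rq$. Condition on $\Pi=p\ne0$, and write $X_1^{rp}=u_1\cdots u_r$. By the triangle inequality, $\rho(u_i,u_1)\le Kp^{2/3}$ for all $i$. If we also condition on $u_1$, then Lemmas~\ref{split}(ii) and~\ref{edit}(ii) bound $J(u_1\cdots u_r)$ by $Kq^{2/3}\log(2q)$. We remove the conditioning on $u_1$ by~\eqref{mixture}, and pass to the prefix $X_1^L$ by Lemma~\ref{split}(ii). This gives
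$$
J(X_1^L|\Pi=p)\le2q\log|\cX|+Kq^{2/3}\log(2q)\le CL/2,
$$
because $2q\log|\cX|\le CL/4$ and $q$ is large. Now apply~\eqref{mixture} and both bounds of Lemma~\ref{split}(iii):
$$
CL-K\le J(X_1^L)\le\log(q+2)+CL+\log(L+1)+K-\Pr(\Pi\ne0)\,\frac{CL}2 .
$$
This proves~\eqref{rare}. For suffixes, use the last $L$ letters in place of $X_1^L$.

{\bf Step 2: two alignments.} Put $t=|U|$, and let $Z$ be the output of $UV$. Given $(UV,Z)$, draw a second realization of the deletions and states from their conditional law, independently of the first. Both realizations produce $Z$, and each has the true joint law with the input. Let $N_i$ and $N_i'$ be their survivor counts, and put $\Delta=N'_t-N_t$. The law of $\Delta$ is symmetric.

Suppose first that $V$ is the dominated word. Let $j\ge1$, put $q=\lceil j/(1-d)\rceil$, and assume that $2rq\le t/4$. For each $p\in[q,2q]$, split the first $rp$ letters of $V$ into blocks $u_1,\dots,u_r$ of length $p$. Choose a maximizer $f_{p,i}$ in~\eqref{KR} for each pair $(u_i,u_{i+1})$; it depends only on the input. Consider the event that, for all these $p$, in both realizations, the trace $y$ of every block $u_i$ satisfies
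\begin{equation}\label{typical}
|f(y)-\EE f(Z(u_i))|\le p^{2/3}
\end{equation}
whenever $f$ is the length function or one of $f_{p,1},\dots,f_{p,r-1}$. Here the expectation is over the channel only. By Lemma~\ref{edit}(i) and a union bound, this event fails with probability at most $K/q$.

Suppose that it holds and that $j\le\Delta<2j$. Take $p=\lceil\Delta/(1-d)\rceil$, so that $p\in[q,2q]$ and $|(1-d)p-\Delta|\le1$. Applying~\eqref{typical} to the length function gives
$$
|N'_{t+ip}-N_{t+(i+1)p}|\le2rp^{2/3}+1\qquad\text{for }0\le i<r .
$$
Thus the second trace of $u_i$ and the first trace of $u_{i+1}$ are subwords of $Z$ with nearly the same endpoints, and their edit distance is at most $4rp^{2/3}+2$. Applying~\eqref{typical} to $f_{p,i}$ on these two traces yields
$$
\rho(u_i,u_{i+1})\le4rp^{2/3}+2+2p^{2/3}\le(4r+4)p^{2/3}.
$$
So $V$ has a $p$-repetitive prefix. By~\eqref{rare}, domination, symmetry, and $j\le q\le Kj$, we conclude that
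\begin{equation}\label{tail}
\Pr(j\le|\Delta|<2j)\le\frac{K\Lambda\log(2j)}j .
\end{equation}
If $U$ is the dominated word, use its last $rp$ letters instead. The displayed bound on the survivor counts then holds for $-r\le i<0$, and the suffix form of~\eqref{rare} gives~\eqref{tail} again.

{\bf Step 3: the entropy bound.} Since $A(U,V)\le\log(t+1)$, we may assume that $t$ is large. Then~\eqref{tail} applies to all $j\le t^{2/3}$. Both $N_t$ and $N'_t$ are binomial, so $\EE\Delta^2\le t$ and $\Pr(|\Delta|>t^{2/3})\le t^{-1/3}$. Summing~\eqref{tail} over powers of two and using $|\Delta|\le t$, we get $\EE\log(1+|\Delta|)\le K\Lambda$. Finally, since $\sum_{k\in\mathbb Z}(1+|k|)^{-2}<4$,
$$
\EE A(U,V)=H(N_t|UV,Z,N_t')\le H(\Delta)\le2+2\EE\log(1+|\Delta|)\le K\Lambda .\qedhere
$$
\end{proof}

\section{Proofs of Lemma~\ref{reference} and Proposition~\ref{concat}}\label{appconcat}
\begin{proof}[Proof of Lemma~\ref{reference}]
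Let $Q^{(g)}$ be the law obtained by drawing a sequence from $|\cS|^{-1}\sum_sQ_s$ and replacing its first $g$ letters by independent uniform letters. Put $Q=\sum_{g\ge0}2^{-g-1}Q^{(g)}$. The term $g=0$ gives (Q1). Let $z$ and $z'$ agree after position $i\le|z|=|z'|$. Then $Q^{(g)}(z)=Q^{(g)}(z')$ for $g\ge i$, and $Q^{(g)}(z)\le|\cZ|^iQ^{(i)}(z')$ for $g<i$. Hence $Q(z)\le(1+2^{i+1}|\cZ|^i)Q(z')$, and (Q2) follows by symmetry.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{concat}]
For a state $s$ and an output word $z$, define
$$
P_s(y)=\Pr(Z_s(B)=y),\qquad\alpha_s(z)=\sum_{y\preceq z}\frac{P_s(y)}{Q(y)} .
$$
Terms with $Q(y)=0$ have $P_s(y)=0$ by (Q1) and are omitted. The values of $B$ form a prefix-free set, so the events that $X_1^\infty$ begins with them are disjoint. Domination therefore gives $\Pr(y\preceq Z_s(B))\le\Lambda Q_s(y)\le2|\cS|\Lambda Q(y)$, and so
\begin{equation}\label{alpha}
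\EE\,\alpha_s(Z_s(B))=\sum_yP_s(y)\,\frac{\Pr(y\preceq Z_s(B))}{Q(y)}\le2|\cS|\Lambda .
\end{equation}
Given $z$, assign to each word $b$ and each prefix $y\preceq z$ the weight
$$
V_s(b,y|z)=\frac{\Pr(B=b)\Pr(Z_s(b)=y)}{Q(y)\,(1+\alpha_s(y))^2}.
$$
The function $\alpha_s$ increases by $P_s(y)/Q(y)$ at the prefix $y$. Hence, for every $z$,
\begin{equation}\label{subprob}
\sum_{b}\sum_{y\preceq z}V_s(b,y|z)\le\int_0^\infty\frac{\mathrm d\alpha}{(1+\alpha)^2}=1 .
\end{equation}

Under $\nu$, the input $\hat X_1^\infty$ consists of an initial piece of bounded length, followed by independent copies $B_1,B_2,\dots$ of $B$ that are independent of this piece. Let $Y_j$ be the trace of $B_j$, and let $S_j$ be the state in which $B_j$ is entered. Note that $S_j$ is independent of $B_j$. Put $Z^*=Y_1\cdots Y_k$. Given $Z^*$ and $Y_1,\dots,Y_{j-1}$, the remaining word $Y_j\cdots Y_k$ is known. By~\eqref{subprob} and the nonnegativity of relative entropy,
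\begin{align*}
H(B_j,Y_j|Z^*,Y_1,\dots,Y_{j-1},S_j)&\le-\EE\log V_{S_j}(B_j,Y_j|Y_j\cdots Y_k)\\
&\le H(B)+\EE a(B)-\EE\chi(B)+2\log\Lambda+K .
\end{align*}
The second step uses Lemma~\ref{split}(i), \eqref{chistate}, and Jensen's inequality with~\eqref{alpha}. Summing over $j$ and paying $\log|\cS|$ for each state, we obtain
$$
I(B_1,\dots,B_k;Z^*)\ge k\big[C\,\EE|B|+\EE\varphi(B)-2\log\Lambda-K\big].
$$

Now put $n=\lceil k\EE|B|\rceil$ and let $k\to\infty$. The word $Z^*$ is determined by $Z(\hat X_1^n)$, by its two endpoints in the output, and by those of its letters that are produced after time $n$. The endpoints are integers of size $O(k)$, and the expected number of such letters is $O(\sqrt k)$. Hence $I(B_1,\dots,B_k;Z^*)\le J(\hat X_1^n)+o(k)$. Dividing by $k$ completes the proof.
\end{proof}

\section{Proof of Proposition~\ref{KT}}\label{appKT}
\begin{proof}
{\bf The positive part.} Suppose that $\theta=\Pr(\varphi(X_1^t)\ge y)>0$. Apply Proposition~\ref{concat} to $X_1^t$ conditioned on this event, with $\Lambda=1/\theta$. Since $I(\nu)\le C$, we get $\theta\le2^{-(y-K)/2}$. Hence $\EE\max\{\varphi(X_1^t),0\}\le K$ for every $t$.

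Let $T$ be uniform in $(n,2n]$ and independent of everything else. It remains to show that
\begin{equation}\label{mean}
\EE\varphi(X_1^T)\ge-K .
\end{equation}

{\bf The conditional entropy.} Put $a_t=\EE a(X_1^t)$. Lemma~\ref{split}(i) and Proposition~\ref{sync}, applied with $U=X_1^t$, give $|a_{t+k}-a_t-a_k|\le K$ for all $t,k\ge1$. By Fekete's lemma, $\bar a=\lim_ta_t/t$ exists and
\begin{equation}\label{noise}
a_t\le\bar at+K .
\end{equation}

Let $Z_1^\infty=Z(X_1^\infty)$, and put $h_k=H(Z_1^k)$ and $\eta=\limsup_kh_k/k$. We have $Z(X_1^t)=Z_1^{N_t}$ and $\EE|N_t-(1-d)t|\le\sqrt t$. Hence $J(X_1^t)+a_t=H(Z(X_1^t))\le h_{\lceil(1-d)t\rceil}+o(t)$, which gives
\begin{equation}\label{eta}
(1-d)\eta\ge C+\bar a .
\end{equation}

{\bf The cross-entropy.} Put $N=N_T$, and let $G_k$ be the number of $t\ge0$ with $N_t=k$. Then $G_N-1$ counts the consecutive deletions ending at $T$ and those starting at $T+1$, so $\EE G_N\le1+2d/(1-d)\le K$. Given the input and the channel noise, $N=k$ has probability at most $G_k/n$. For $M\ge2n$ it follows that
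$$
\EE\left[\frac{Q(Z_1^N)\,Q(Z_{N+1}^M)}{G_N\,Q_{s_0}(Z_1^M)}\right]\le\frac1n\sum_{k=0}^{2n}\EE\left[\frac{Q(Z_1^k)\,Q(Z_{k+1}^M)}{Q_{s_0}(Z_1^M)}\right]\le3,
$$
because each numerator on the right is a probability mass function on $\cZ^M$. By Jensen's inequality,
$$
\EE\chi(X_1^T)=-\EE\log Q(Z_1^N)\ge h_M+\EE\log Q(Z_{N+1}^M)-K .
$$
Given $(T,N)$, the input after time $T$ has law $\mu$. Lemma~\ref{coupling} couples its trace $Z_{N+1}^\infty$ with an output from $s_0$, whose conditional law given $(T,N)$ is $Q_{s_0}$. By (Q2) and (Q1), $-\EE\log Q(Z_{N+1}^M)\le\EE h_{M-N}+K$. Therefore
$$
\EE\chi(X_1^T)\ge\EE[h_M-h_{M-N}]-K .
$$
Average this over $2n<M\le L$, and let $L\to\infty$ along a sequence with $h_L/L\to\eta$. For each fixed $k\le2n$, the average of $h_M-h_{M-k}$ telescopes and tends to $k\eta$. Hence
$$
\EE\chi(X_1^T)\ge\eta\,\EE N-K=(1-d)\eta\,\EE T-K .
$$
Together with~\eqref{noise} and~\eqref{eta}, this proves~\eqref{mean}.
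\end{proof}

\section{Proof of Lemma~\ref{periodic}}\label{appperiodic}
\begin{proof}
Here $K$ depends only on $d$ and $q=|w|$. Put $t=kq$, and apply the deletions to the infinite word $www\cdots$. Let $0=U_0<U_1<U_2<\cdots$, where $U_i$ is the position of the $i^{\mathrm{th}}$ survivor. Write $U_i-U_{i-1}=R_i+qM_i$ with $1\le R_i\le q$. The $M_i$ are i.i.d.\ with $\Pr(M_i=j)=(1-d^q)d^{qj}$ for $j\ge0$, and they are independent of $R=(R_1,R_2,\dots)$.

The sequence $R$ determines the surviving letters. Hence $Z(w^{2k})$ is conditionally independent of $N_t$ given $(R,N_{2t})$, and
$$
A(w^k,w^k)\ge H(N_t|R,N_{2t})\ge H(N_t|R)+H(N_{2t}|R,N_t)-H(N_{2t}).
$$
Given the deletions in the first $t$ positions, knowing $R$ is the same as knowing the corresponding sequence for the deletions after position $t$. So $H(N_{2t}|R,N_t)\ge H(N_t|R)$. Also $H(N_{2t})\le\frac12\log t+K$, since $N_{2t}$ is binomial.

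A sum of $i$ i.i.d.\ nonconstant integer random variables has largest atom $O(i^{-1/2})$. Applied to $M_1+\dots+M_i$, this gives, for $i\ge1$,
$$
\Pr(N_t=i|R)=\sum_{u\le t}\Pr(U_i=u|R)\Pr(U_{i+1}-U_i>t-u|R)\le\frac K{\sqrt i}\,q(1+\EE M_1).
$$
By Chebyshev's inequality, $N_t\ge(1-d)t/2$ with probability at least $1-K/t$. Hence $H(N_t|R)\ge\frac12\log t-K$. Combining these bounds gives $A(w^k,w^k)\ge\frac12\log t-K$.
\end{proof}

\end{document}
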